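\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\INJ}{\operatorname{\mathsf{Inj}}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}

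\begin{document}

\title[The Bass--Papp theorem for arbitrary DG-rings]{The Bass--Papp theorem for arbitrary DG-rings and sheaves of DG-rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shaul proved that the derived injective modules over a non-positive DG-ring are closed under direct sums exactly when the DG-ring is left noetherian. We remove the condition on the grading and globalize the theorem. For any sheaf of DG-rings $\cA$ on any topological space, the derived injectives are closed under direct sums if and only if all ascending chains of submodules of the sheaves $\HH^n(\cA)$ are locally stationary, and if and only if every derived injective is a direct sum of indecomposables. This follows from a Bass--Papp theorem for triangulated categories that need not have compact objects. We show that these conditions can hold when there is no non-zero noetherian object. We also show that it suffices to test countable direct sums on every DG-ringed space if and only if there is no measurable cardinal.
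\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a theorem of Bass \cite{Ba} and Papp \cite{Pa}, a ring is left noetherian exactly when its injective left modules are closed under direct sums. The same rings are singled out by the decomposition of injectives into indecomposables \cite{Ma,Pa}, by the existence of decompositions into summands of bounded size \cite{FW}, and by the existence of injective precovers \cite{En}. In this paper we determine what becomes of these theorems in derived algebra when nothing is assumed about the grading, and no finiteness is assumed of the ambient category.

Our starting point is the work of Shaul \cite{Sh}. For a non-positive DG-ring $A$ he introduced a subcategory $\INJ(A)$ of the derived category $\D(A)$, described it in six ways, and showed that $\HH^0$ identifies it with the category of injective $\HH^0(A)$-modules. His derived Bass--Papp theorem \cite[Theorem 6.6]{Sh}, also obtained by Minamoto \cite[Theorem 3.30]{Mi}, says that $\INJ(A)$ is closed under direct sums if and only if $\HH^0(A)$ is left noetherian and the modules $\HH^n(A)$, $n<0$, are finitely generated over it.

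Shaul's proof uses truncations and the homomorphism $A\to\HH^0(A)$, and a general DG-ring has neither. However, one of his descriptions makes sense for every DG-ring: $I\in\INJ(A)$ if every morphism $f:I\to M$ with $\HH^0(f)$ injective is a split monomorphism. With this definition we prove:

\begin{thm}\label{thmA}
The following conditions on an arbitrary $\ZZ$-graded DG-ring $A$ are equivalent.
\begin{enumerate}
\item The ring $\HH^0(A)$ is left noetherian, and $\HH^n(A)$ is a finitely generated left $\HH^0(A)$-module for every $n\in\ZZ$.
\item $\INJ(A)$ is closed under direct sums in $\D(A)$.
\item $E^{(\NN)}\in\INJ(A)$ for some $E\in\INJ(A)$ such that $\HH^0(E)$ is a cogenerator.
\item Every object of $\INJ(A)$ is a direct sum of indecomposable objects of $\D(A)$.
\item There is $M\in\D(A)$ such that every object of $\INJ(A)$ is a direct summand of a direct sum of copies of $M$.
\item Every object of $\D(A)$ has an $\INJ(A)$-precover.
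\end{enumerate}
\end{thm}

\noindent
The proof is completed in Section \ref{sec:dec}. Shaul's theorem is the equivalence of (1) and (2) for non-positive $A$.

Theorem \ref{thmA} is still a statement about a compactly generated category. In that setting the theory of $\Sigma$-pure-injective objects is available, and the equivalence of (2), (3) and (4) can also be reached through the work of Bennett-Tennenhaus \cite{BT}; see also \cite{Kr2}. Our main concern is with categories in which there may be no compact objects to test on.

Let $\cA$ be a sheaf of DG-rings on a topological space $X$, and define $\INJ(\cA)\subseteq\D(\cA)$ as above, using cohomology sheaves. An ascending chain of subsheaves of a sheaf, indexed by a limit ordinal, is called \emph{locally stationary} if every point has a neighborhood on which the chain is eventually constant. The neighborhood may depend on the chain.

\begin{thm}\label{thmB}
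Let $X$ be any topological space and let $\cA$ be any sheaf of DG-rings on $X$. The following are equivalent.
\begin{enumerate}
\item For every $n\in\ZZ$, every ascending chain of $\HH^0(\cA)$-submodules of $\HH^n(\cA)$ is locally stationary.
\item $\INJ(\cA)$ is closed under direct sums in $\D(\cA)$.
\item Every object of $\INJ(\cA)$ is a direct sum of indecomposable objects of $\D(\cA)$.
\item There is $M\in\D(\cA)$ such that every object of $\INJ(\cA)$ is a direct summand of a direct sum of copies of $M$.
\item Every object of $\D(\cA)$ has an $\INJ(\cA)$-precover.
\end{enumerate}
\end{thm}

\noindent
We prove this in Section \ref{sec:spaces}, where we also list the indecomposables and treat derived schemes.

Behind both theorems is a result about a triangulated category $\T$ with a cohomological functor $\HH^0$ to a Grothendieck category $\G$. The functor is required to be \emph{admissible} (Definition \ref{def:adm}). Examples come from DG-ringed spaces, from Grothendieck categories, and from the usual t-structures with Grothendieck heart, whose derived injectives are studied in \cite[Section C.5.7]{Lu} and \cite{GLV}. The ascending chain condition is replaced by the requirement that chains be \emph{stationary on a cover} (Definition \ref{def:cover}).

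\begin{thm}\label{thmC}
For an admissible functor $\HH^0:\T\to\G$ the following are equivalent.
\begin{enumerate}
\item For every $M\in\T$, every ascending chain in $\HH^0(M)$ is stationary on a cover of $M$.
\item $\INJ(\T)$ is closed under direct sums in $\T$.
\item There is a set $\cE\subseteq\INJ(\T)$ such that every object of $\INJ(\T)$ is a direct sum of objects of $\cE$.
\item There is $M\in\T$ such that every object of $\INJ(\T)$ is a direct summand of a direct sum of copies of $M$.
\item Every object of $\T$ has an $\INJ(\T)$-precover.
\end{enumerate}
\end{thm}

\noindent
This combines Theorems \ref{thm:chain} and \ref{thm:dec}. Condition (1) need only be checked on generators. We make no claim about t-structures whose heart is not a Grothendieck category.

For Grothendieck categories the classical results are as follows; see \cite[Section 2]{Go} and \cite{Kr2} for recent accounts. If all injectives decompose into indecomposables, then direct sums of injectives are injective \cite{Ste}. The converse holds if the Krull--Gabriel dimension is defined \cite{Ga}. Under the axiom (AB6), Stenstr\"om \cite{Ste} and Roos \cite{Ro} characterized locally noetherian categories by decomposition properties of injectives. Some such hypothesis is needed: the quasi-coherent sheaves on a locally noetherian scheme need not form a locally noetherian category \cite[p.~135]{RD}, although their injectives decompose. That example still has simple objects. The next result identifies the exact obstruction, and shows that it can be total.

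\begin{thm}\label{thmD}
\begin{enumerate}
\item A Grothendieck category is locally noetherian if and only if direct sums of injectives are injective and every non-zero object has a non-zero finitely generated subobject.
\item There is a countable space $X$ such that, for every field $k$, the category of sheaves of $k$-vector spaces on $X$ has no simple object and no non-zero finitely generated object, while all its injectives are direct sums of indecomposables.
\end{enumerate}
\end{thm}

\noindent
In particular, decomposition of injectives does not force the Krull--Gabriel dimension to exist. The proof is in Section \ref{sec:noeth}.

Over a DG-ring it is enough to test countable direct sums, by Theorem \ref{thmA}. In the last section we decide how far this remains true.

\begin{thm}\label{thmE}
\begin{enumerate}
\item There is no measurable cardinal if and only if, for every sheaf of DG-rings $\cA$ on every space, closure of $\INJ(\cA)$ under countable direct sums implies its closure under all direct sums.
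\item In ZFC there is a Grothendieck category in which countable direct sums of injectives are injective, but some direct sum of $\aleph_1$ injectives is not.
\end{enumerate}
\end{thm}

\noindent
Measurable cardinals also enter a different question about direct sums, namely when $\operatorname{Add}(M)\subseteq\operatorname{Prod}(M)$ forces $M$ to be $\Sigma$-pure-injective; see \cite{Sa,BR}.

\section{Preliminaries}

Modules are left modules, and DG-rings are associative, unital and $\ZZ$-graded. We write $M^{(\Gamma)}$ for the direct sum of copies of $M$ indexed by $\Gamma$. For a family $(J_\alpha)$ indexed by an ordinal we put $J_{<\alpha}=\bigoplus_{\beta<\alpha}J_\beta$. Given a class $\mathcal{I}$ of objects, an $\mathcal{I}$-\emph{precover} of $N$ is a morphism $I\to N$ with $I\in\mathcal{I}$, through which every morphism from an object of $\mathcal{I}$ to $N$ factors.

Let $\G$ be a Grothendieck category. A \emph{chain of length $\lambda$} in $N\in\G$ is an ascending family $(Y_\alpha)_{\alpha<\lambda}$ of subobjects of $N$, where $\lambda$ is a limit ordinal. An object is \emph{finitely generated} if it is not a directed union of proper subobjects.

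We use the following standard facts. Injective envelopes exist. The subobjects of an object form a set and a modular lattice. Directed unions are colimits, and they commute with finite intersections and with inverse images; we refer to this as (AB5). The projections of a direct sum are jointly monic. Finally, consider a morphism from $N$ to a direct sum. By (AB5), $N$ is the union of the inverse images of the finite subsums. Choosing one finite subsum for each inverse image that occurs, we obtain:
\begin{equation}\label{eq:small}
\parbox{0.85\textwidth}{If $\mu$ is infinite and $N$ has at most $\mu$ subobjects, then every morphism from $N$ to a direct sum lands in a subsum with at most $\mu$ terms.}
\end{equation}

A \emph{DG-ringed space} $(X,\cA)$ is a topological space with a sheaf of DG-rings. We denote by $\K(\cA)$ and $\D(\cA)$ the homotopy category and the derived category of sheaves of DG $\cA$-modules; see \cite{St}. Direct sums in $\D(\cA)$ are computed termwise. We write $\HH^n(M)$ for the cohomology sheaves of $M$, and put $\cO=\HH^0(\cA)$. The category $\Mod(\cO)$ is a Grothendieck category. For a sheaf of modules $N$ and an open set $U$, the subsheaf $N_U\subseteq N$ is the extension by zero of $N|_U$. The stalk at $x$ is $N_x$, and $i_{x*}$ is the skyscraper functor. A DG-ring is the special case in which $X$ is a point.

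\section{The category \texorpdfstring{$\INJ(\T)$}{Inj(T)}}

Let $\T$ be a triangulated category with arbitrary direct sums, let $\G$ be a Grothendieck category, and let $\HH^0:\T\to\G$ be a covariant cohomological functor that commutes with direct sums. Put $\HH^n(M)=\HH^0(M[n])$.

\begin{dfn}\label{def:adm}
The full subcategory $\INJ(\T)$ consists of the objects $I$ such that $\HH^0(I)$ is injective and the map
\[
\HH^0:\Hom_\T(M,I)\to\Hom_\G(\HH^0(M),\HH^0(I))
\]
is bijective for all $M\in\T$. The functor $\HH^0$ is \emph{admissible} if:
\begin{enumerate}
\item[(A1)] Every injective object of $\G$ is isomorphic to $\HH^0(I)$ for some $I\in\INJ(\T)$.
\item[(A2)] A morphism between direct sums of objects of $\INJ(\T)$ is an isomorphism whenever it induces isomorphisms on all $\HH^n$.
\end{enumerate}
\end{dfn}

Condition (A1) is modelled on the adapted homology theories of \cite{PP}. Condition (A2) holds if the functors $\HH^n$ detect zero objects. Clearly $\INJ(\T)$ is closed under finite direct sums and direct summands.

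\begin{prop}\label{prop:char}
If $\HH^0$ is admissible, it is an equivalence from $\INJ(\T)$ to the category of injective objects of $\G$. Moreover, the following are equivalent for $I\in\T$.
\begin{enumerate}
\item $I\in\INJ(\T)$.
\item $\Hom_\T(f,I)$ is surjective for every $f$ such that $\HH^0(f)$ is a monomorphism.
\item Every $f:I\to M$ such that $\HH^0(f)$ is a monomorphism is a split monomorphism.
\end{enumerate}
\end{prop}
\begin{proof}
The first statement and the implications (1)$\Rightarrow$(2)$\Rightarrow$(3) follow from the definitions. Assume (3). By (A1) there is a monomorphism $\HH^0(I)\to\HH^0(I')$ with $I'\in\INJ(\T)$. It lifts to a morphism $I\to I'$, which splits. So $I$ is a direct summand of $I'$.
\end{proof}

It follows that $I\in\INJ(\T)$ is indecomposable in $\T$ if and only if $\HH^0(I)$ is indecomposable in $\G$.

\begin{prop}\label{prop:adm}
For every DG-ringed space $(X,\cA)$, the functor $\HH^0:\D(\cA)\to\Mod(\cO)$ is admissible.
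\end{prop}
\begin{proof}
Only (A1) needs proof. Given divisible abelian groups $Q_x$ for $x\in X$, put
\[
I=\prod_{x}i_{x*}\Hom_\ZZ(\cA_x,Q_x),\qquad J=\prod_{x}i_{x*}\Hom_\ZZ(\cO_x,Q_x).
\]
For a DG-module $M$, adjunction and the injectivity of the groups $Q_x$ give natural bijections
\[
\Hom_{\K(\cA)}(M,I)\cong\prod_x\Hom_\ZZ(\HH^0(M)_x,Q_x)\cong\Hom_\cO(\HH^0(M),J).
\]
Hence $I$ is K-injective, and the left side equals $\Hom_{\D(\cA)}(M,I)$. By the Yoneda lemma the composite bijection is $f\mapsto\varepsilon\circ\HH^0(f)$ for some $\varepsilon:\HH^0(I)\to J$. Taking $M=\cA_U$, we see that $\varepsilon$ induces a bijection $\HH^0(\Gamma(U,I))\to\Gamma(U,J)$ for every open $U$. Sheafifying shows that $\varepsilon$ is an isomorphism. As $J$ is injective, $I\in\INJ(\D(\cA))$.

Every $\cO$-module $N$ embeds in such a $J$: choose $Q_x\supseteq N_x$. If $N$ is injective, it is the image of an idempotent endomorphism of $J$. This lifts to an idempotent endomorphism of $I$, which splits by \cite[Proposition 3.2]{BN}. The resulting summand of $I$ has $\HH^0$ isomorphic to $N$.
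\end{proof}

We write $\INJ(\cA)$ for $\INJ(\D(\cA))$.

\begin{rem}
Conditions (2) and (3) of Proposition \ref{prop:char} are the last two of the six descriptions in \cite{Sh}. So for a non-positive DG-ring we recover Shaul's category, and the two propositions extend these descriptions and his equivalence of categories to all DG-ringed spaces. His description by means of $\inf(I)$ and injective dimension does not extend. Indeed, over any DG-ring,
\[
\HH^n(I)\cong\Hom_{\HH^0(A)}(\HH^{-n}(A),\HH^0(I))
\]
for $I\in\INJ(A)$. If $A=k[t]$ with $k$ a field and $t$ of degree $2$, then no non-zero object of $\INJ(A)$ is bounded below.
\end{rem}

\begin{exa}\label{exa:t}
(1) For a Grothendieck category $\G$, the functor $\HH^0:\D(\G)\to\G$ is admissible. The objects of $\INJ(\D(\G))$ are, up to isomorphism, the injective objects of $\G$ placed in degree $0$.

(2) Let $\T$ be well generated. Consider a t-structure with Grothendieck heart $\G$, such that $\T^{\ge0}$ is closed under direct sums and $\bigcap_n\T^{\ge n}=0$. Then its cohomology functor is admissible. To see this, let $J\in\G$ be injective. As in \cite{Sh}, Brown representability \cite{Ne} gives an object $I$ representing $\Hom_\G(\HH^0(-),J)$. Testing on $\T^{\le-1}$ gives $I\in\T^{\ge0}$, and testing on $\G$ then shows that the universal morphism $\HH^0(I)\to J$ is invertible. This proves (A1), and shows that $\INJ(\T)\subseteq\T^{\ge0}$. The cone of a morphism as in (A2) lies in $\T^{\ge-1}$ and has no cohomology, so it is zero.
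\end{exa}

\section{The Bass--Papp theorem without compact objects}

In this section and the next, $\HH^0:\T\to\G$ is admissible.

\begin{dfn}\label{def:cover}
Let $M\in\T$, and let $(Y_\alpha)_{\alpha<\lambda}$ be a chain in $\HH^0(M)$ with union $Y$. The chain is \emph{stationary on a cover of $M$} if there are morphisms $f_\alpha:M_\alpha\to M$, for $\alpha<\lambda$, such that:
\begin{enumerate}
\item[(a)] for every $n\in\ZZ$, the subobjects $\im\HH^n(f_\alpha)$ form a chain with union $\HH^n(M)$;
\item[(b)] $Y\cap\im\HH^0(f_\alpha)\subseteq Y_\alpha$ for every $\alpha$.
\end{enumerate}
\end{dfn}

Thus the $M_\alpha$ exhaust $M$, and on $M_\alpha$ the chain stops at the step $\alpha$. An eventually constant chain has this property: take $f_\alpha=0$ until the chain stops, and $f_\alpha=1_M$ from then on.

We call a class $\cS\subseteq\T$ \emph{generating} if, for all $M\in\T$ and $n\in\ZZ$, the object $\HH^n(M)$ is the sum of the images of $\HH^n(u)$, where $u$ runs over the morphisms $S\to M$ with $S\in\cS$. The class of all objects is generating.

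The classical proof of the Bass--Papp theorem maps the union of a sequence $(Y_m)$ to the direct sum of the injective envelopes of the $Y/Y_m$. For longer chains that map does not land in the direct sum. The next lemma provides a substitute.

\begin{lem}\label{lem:cut}
Let $(Y_\alpha)_{\alpha<\lambda}$ be a chain in an object of $\G$, with union $Y$. Assume that direct sums of injectives indexed by any ordinal $\alpha<\lambda$ are injective. Then there are injective objects $J_\alpha$ and a morphism $\varphi:Y\to\bigoplus_{\alpha<\lambda}J_\alpha$ such that $\varphi^{-1}(J_{<\alpha})\subseteq Y_\alpha$ for all $\alpha<\lambda$.
\end{lem}
\begin{proof}
For $\alpha\le\lambda$ put $Y'_\alpha=\sum_{\beta<\alpha}Y_\beta$. Embed $Y'_{\alpha+1}/Y'_\alpha$ in an injective object $J_\alpha$. We construct compatible morphisms $\varphi_\alpha:Y'_\alpha\to J_{<\alpha}$ by recursion, taking colimits at limit ordinals. Given $\varphi_\alpha$ with $\alpha<\lambda$, extend it to a morphism $Y'_{\alpha+1}\to J_{<\alpha}$, which is possible since $J_{<\alpha}$ is injective. Let $\varphi_{\alpha+1}$ have this extension as its first component, and $Y'_{\alpha+1}\to Y'_{\alpha+1}/Y'_\alpha\to J_\alpha$ as its second.

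Put $\varphi=\varphi_\lambda$ and $W=\varphi^{-1}(J_{<\alpha})$. For $\beta\ge\alpha$, the $J_\beta$-component of $\varphi$ vanishes on $W$, so $W\cap Y'_{\beta+1}\subseteq Y'_\beta$. By transfinite induction and (AB5), $W\cap Y'_\beta\subseteq Y'_\alpha$ for all $\alpha\le\beta\le\lambda$. For $\beta=\lambda$ this says that $W\subseteq Y'_\alpha\subseteq Y_\alpha$.
\end{proof}

\begin{thm}\label{thm:chain}
Let $\kappa$ be an infinite cardinal and let $\cS$ be a generating class. The following are equivalent.
\begin{enumerate}
\item $\INJ(\T)$ is closed under direct sums of at most $\kappa$ objects.
\item For every $M\in\T$, every chain of length at most $\kappa$ in $\HH^0(M)$ is stationary on a cover of $M$.
\item The same holds for every $M\in\cS$.
\end{enumerate}
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2): By (A1), direct sums of at most $\kappa$ injective objects of $\G$ are injective. Given a chain $(Y_\alpha)_{\alpha<\lambda}$ in $\HH^0(M)$ with $\lambda\le\kappa$, take $\varphi$ and $J_\alpha$ as in Lemma \ref{lem:cut}. Choose $I_\alpha\in\INJ(\T)$ with $\HH^0(I_\alpha)=J_\alpha$. Since $\bigoplus I_\alpha\in\INJ(\T)$, we may extend $\varphi$ to $\HH^0(M)$ and lift the extension to a morphism $g:M\to\bigoplus I_\alpha$. Choose distinguished triangles
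\[
M_\alpha\xrightarrow{f_\alpha}M\to\bigoplus_{\alpha\le\beta<\lambda}I_\beta\to M_\alpha[1],
\]
where the middle morphism is induced by $g$. Then $\im\HH^n(f_\alpha)$ is the inverse image of $\HH^n(I_{<\alpha})$ under $\HH^n(g)$. So (a) follows from (AB5), and (b) from the choice of $\varphi$.

(2)$\Rightarrow$(3) is trivial.

(3)$\Rightarrow$(1): We use induction on the number of summands. Let $\lambda\le\kappa$ be an infinite cardinal, let $I_\alpha\in\INJ(\T)$ for $\alpha<\lambda$, and assume that $I_{<\alpha}\in\INJ(\T)$ for all $\alpha<\lambda$. Put $J_\alpha=\HH^0(I_\alpha)$ and $J=\bigoplus_{\alpha<\lambda}J_\alpha$.

Step 1: If $S\in\cS$ and $Y\subseteq\HH^0(S)$, then every $\varphi:Y\to J$ extends to $\HH^0(S)$.

The subobjects $Y_\alpha=\varphi^{-1}(J_{<\alpha})$ form a chain with union $Y$. By (3) there is a chain $(N_\alpha)$ with union $\HH^0(S)$ such that $Y\cap N_\alpha\subseteq Y_\alpha$. We construct compatible extensions $\psi_\alpha:Y+N_\alpha\to J$ of $\varphi$ with $\psi_\alpha(N_\alpha)\subseteq J_{<\alpha}$. Put $N'=\sum_{\beta<\alpha}N_\beta$. The morphisms already constructed give an extension $\psi':Y+N'\to J$ of $\varphi$ with $\psi'(N')\subseteq J_{<\alpha}$. By the modular law,
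\[
(Y+N')\cap N_\alpha=(Y\cap N_\alpha)+N',
\]
and $\psi'$ maps this subobject into $J_{<\alpha}$. Since $J_{<\alpha}$ is injective, the restriction of $\psi'$ to it extends to a morphism $N_\alpha\to J_{<\alpha}$. Gluing this to $\psi'$ gives $\psi_\alpha$. The colimit of the $\psi_\alpha$ is the required extension.

Step 2: $J$ is injective.

By (A1), every object of $\G$ embeds in some $\HH^0(M)$. So it is enough to extend a morphism $\varphi:N\to J$ from a subobject $N\subseteq\HH^0(M)$ to $\HH^0(M)$. By Zorn's lemma we may assume that $\varphi$ has no proper extension. Let $u:S\to M$ with $S\in\cS$, and put $h=\HH^0(u)$. By Step 1, the morphism $\varphi h:h^{-1}(N)\to J$ extends to $\HH^0(S)$. The extension vanishes on $\ker h$, so it defines a morphism $\im h\to J$ that agrees with $\varphi$ on $N\cap\im h$. Maximality gives $\im h\subseteq N$. As $\cS$ is generating, $N=\HH^0(M)$.

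Step 3: $\bigoplus I_\alpha\in\INJ(\T)$.

By Step 2 and (A1), there are $I\in\INJ(\T)$ with $\HH^0(I)=J$ and a morphism $\theta:\bigoplus I_\alpha\to I$ with $\HH^0(\theta)=1_J$. By (A2) it is enough to show that every $\HH^n(\theta)$ is invertible.

Lift the projection $J\to J_\alpha$ to $p_\alpha:I\to I_\alpha$. Then $p_\alpha\theta$ is the projection onto $I_\alpha$, as this can be checked on $\HH^0$. The projections of $\bigoplus\HH^n(I_\alpha)$ are jointly monic, so $\HH^n(\theta)$ is a monomorphism.

Now let $u:S\to I$ with $S\in\cS$. The subobjects $\HH^0(u)^{-1}(J_{<\alpha})$ form a chain whose union is all of $\HH^0(S)$. Let $f_\alpha:S_\alpha\to S$ be as in Definition \ref{def:cover} for this chain. By (b), $\HH^0(uf_\alpha)$ factors through $J_{<\alpha}=\HH^0(I_{<\alpha})$. Both $I_{<\alpha}$ and $I$ belong to $\INJ(\T)$, so $uf_\alpha$ factors through the restriction of $\theta$ to $I_{<\alpha}$. By (a), it follows that $\im\HH^n(u)\subseteq\im\HH^n(\theta)$ for every $n$. Since $\cS$ is generating, $\HH^n(\theta)$ is an epimorphism.
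\end{proof}

For Grothendieck categories the criterion involves only lattices of subobjects.

\begin{cor}\label{cor:abelian}
Let $\G$ be a Grothendieck category and let $\kappa$ be an infinite cardinal. Consider the following property of an object $N$:
\begin{itemize}
\item[$(*)$] for every chain $(Y_\alpha)_{\alpha<\lambda}$ in $N$ with $\lambda\le\kappa$ and with union $Y$, there is a chain $(N_\alpha)_{\alpha<\lambda}$ with union $N$ such that $Y\cap N_\alpha\subseteq Y_\alpha$ for all $\alpha$.
\end{itemize}
If direct sums of at most $\kappa$ injectives are injective, then every object satisfies $(*)$. Conversely, if the members of a generating family satisfy $(*)$, then such direct sums are injective.
\end{cor}
\begin{proof}
Apply Theorem \ref{thm:chain} to $\D(\G)$, with $\cS$ the class of shifts of the generators. For $N$ in degree $0$, the condition of the theorem is $(*)$. For $N[m]$ with $m\ne0$ it holds trivially.
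\end{proof}

\begin{rem}
Condition (A2) cannot be omitted from Theorem \ref{thm:chain}. Let $k$ be a field and $R=k^\NN$, with primitive idempotents $e_i$. Consider the functor $\D(R)\to\prod_\NN\Mod(k)$ that sends $M$ to $(e_i\HH^0(M))_i$. It satisfies (A1), the lift of $(V_i)$ being $\prod V_i$. Condition (3) holds for the shifts of $R$, with the $f_\alpha$ inclusions of direct summands. But $\bigoplus Re_i$ is not of the form $\prod V_i$, so (1) fails.
\end{rem}

\section{Direct sum decompositions}\label{sec:dec}

We turn to the remaining conditions of Theorem \ref{thmC}. The proofs of Faith--Walker type in \cite{FW,Kr2} produce a chain condition on finitely generated objects. Having no such objects, we use a counting argument to split off the required direct sum directly.

\begin{thm}\label{thm:dec}
The following are equivalent.
\begin{enumerate}
\item $\INJ(\T)$ is closed under direct sums.
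\item There is a set $\cE\subseteq\INJ(\T)$ such that every object of $\INJ(\T)$ is a direct sum of objects of $\cE$.
\item There is $M\in\T$ such that every object of $\INJ(\T)$ is a direct summand of a direct sum of copies of $M$.
\item Every object of $\T$ has an $\INJ(\T)$-precover.
\end{enumerate}
Moreover, every object of $\INJ(\T)$ is a direct sum of indecomposables if and only if these conditions hold and every non-zero injective object of $\G$ has an indecomposable direct summand.
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2): Choose a set $\cE\subseteq\INJ(\T)$ of non-zero objects, such that every non-zero injective object of $\G$ has a summand isomorphic to $\HH^0(E)$ for some $E\in\cE$. For instance, lift the injective envelopes of the non-zero quotients of a generator. Let $I\in\INJ(\T)$. By Zorn's lemma, $\HH^0(I)$ has a maximal independent family of subobjects of the form $\HH^0(E_j)$ with $E_j\in\cE$. Their sum is injective by (1), so it has an injective complement, which vanishes by maximality. Thus $I$ and $\bigoplus E_j$ are objects of $\INJ(\T)$ with isomorphic $\HH^0$, and so they are isomorphic.

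(2)$\Rightarrow$(3): Take $M=\bigoplus_{E\in\cE}E$.

(3)$\Rightarrow$(1): By (A1) and Proposition \ref{prop:char}, the members of any set of objects of $\INJ(\T)$ are direct summands of a single $E\in\INJ(\T)$. So it is enough to prove that $E^{(\lambda)}\in\INJ(\T)$ for every cardinal $\lambda$.

Choose an infinite cardinal $\mu\ge\lambda$ such that each $\HH^n(E)$ has at most $\mu$ subobjects. Let $\Lambda$ be a set whose cardinality exceeds the number of subobjects of $\HH^0(M)^{(\mu)}$. Choose $F\in\INJ(\T)$ and an embedding $\HH^0(E)^{(\Lambda)}\to\HH^0(F)$, and lift its components to morphisms $v_i:E\to F$, for $i\in\Lambda$. By (3) there is a split monomorphism $s:F\to M^{(\Gamma)}$. Put $u_i=sv_i$. The $\HH^0(u_i)$ are monomorphisms with independent images.

We recursively choose $i_\alpha\in\Lambda$ and pairwise disjoint sets $\Gamma_\alpha\subseteq\Gamma$ of cardinality at most $\mu$, for $\alpha<\lambda$. Put $\Delta_\alpha=\bigcup_{\beta<\alpha}\Gamma_\beta$, a set of cardinality at most $\mu$. The subobjects $\im\HH^0(u_i)\cap\HH^0(M)^{(\Delta_\alpha)}$ are independent, so the non-zero ones are distinct. By the choice of $\Lambda$, there is $i_\alpha$ with
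\[
\im\HH^0(u_{i_\alpha})\cap\HH^0(M)^{(\Delta_\alpha)}=0.
\]
By \eqref{eq:small}, there is $\Gamma_\alpha\subseteq\Gamma\setminus\Delta_\alpha$ of cardinality at most $\mu$ such that $\HH^n(u_{i_\alpha})$ lands in $\HH^n(M)^{(\Delta_\alpha\cup\Gamma_\alpha)}$ for every $n$.

Let $w_\alpha:E\to M^{(\Gamma_\alpha)}$ be the component of $u_{i_\alpha}$. By these two properties, $\HH^0(w_\alpha)$ is a monomorphism. So $w_\alpha$ has a retraction $r_\alpha$, by Proposition \ref{prop:char}. Let $t$ be the composite
\[
E^{(\lambda)}\xrightarrow{(v_{i_\alpha})}F\xrightarrow{s}M^{(\Gamma)}\to\bigoplus_{\alpha<\lambda}M^{(\Gamma_\alpha)}\xrightarrow{\bigoplus r_\alpha}E^{(\lambda)}.
\]
The morphism $\HH^n(t)$ sends the $\alpha$-th copy of $\HH^n(E)$ into the sum of the copies of index at most $\alpha$, and its diagonal entries are identities. By transfinite induction, it restricts to an automorphism of the sum of the copies of index less than $\alpha$, for every $\alpha\le\lambda$. By (A2), $t$ is invertible. Hence $E^{(\lambda)}$ is a direct summand of $F$.

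(1)$\Rightarrow$(4): With $\cE$ as in (2), put $M=\bigoplus_{E\in\cE}E$. For $N\in\T$, the evaluation morphism $M^{(\Hom(M,N))}\to N$ is a precover.

(4)$\Rightarrow$(1): Let $p:I\to\bigoplus I_j$ be a precover of a direct sum of objects of $\INJ(\T)$. Every inclusion $I_j\to\bigoplus I_j$ factors through $p$, so $p$ has a section.

For the last statement, note that an indecomposable injective object of $\G$ is the injective envelope of a quotient of a generator. So the indecomposable objects of $\INJ(\T)$ form a set up to isomorphism, and decomposability implies (2). It also gives an indecomposable summand in every non-zero injective of $\G$. For the converse, let $\cE$ be a set of representatives of the indecomposables in the proof of (1)$\Rightarrow$(2).
\end{proof}

When there are enough compact objects, the criterion becomes the usual ascending chain condition.

\begin{thm}\label{thm:compact}
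If $\T$ is compactly generated, the following are equivalent.
\begin{enumerate}
\item $\HH^0(C)$ is noetherian for every compact object $C$.
\item $\INJ(\T)$ is closed under direct sums.
\item $E^{(\NN)}\in\INJ(\T)$ for some $E\in\INJ(\T)$ such that $\HH^0(E)$ is a cogenerator of $\G$.
\item Every object of $\INJ(\T)$ is a direct sum of indecomposables.
\end{enumerate}
\end{thm}
\begin{proof}
Let $P\to M$ be the sum of all morphisms to $M$ from a set of representatives of the compact objects. The morphism from $M$ to its cone is phantom, that is, it vanishes on compact objects. A cohomological functor to a Grothendieck category that commutes with direct sums annihilates phantom morphisms \cite[Section 2]{Kr1}. So the compact objects form a generating class, and (1)$\Rightarrow$(2) follows from Theorem \ref{thm:chain}. The implication (2)$\Rightarrow$(3) is clear.

(3)$\Rightarrow$(1): Suppose that $Y_0\subsetneq Y_1\subsetneq\cdots$ are subobjects of $\HH^0(C)$, with union $Y$. Choose non-zero morphisms $Y/Y_m\to\HH^0(E)$. They are the components of a morphism $Y\to\HH^0(E)^{(\NN)}$. This extends to $\HH^0(C)$ and lifts to a morphism $C\to E^{(\NN)}$. The lift factors through a finite subsum, which is a contradiction.

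Under (1), every non-zero injective object of $\G$ contains a non-zero noetherian subobject, hence a uniform one, and therefore has an indecomposable summand. So Theorem \ref{thm:dec} gives (2)$\Leftrightarrow$(4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The compact objects of $\D(A)$ form the thick subcategory generated by $A$. The objects all of whose cohomology modules are noetherian also form a thick subcategory. So condition (1) of Theorem \ref{thmA} is condition (1) of Theorem \ref{thm:compact}. Now apply Proposition \ref{prop:adm} and Theorems \ref{thm:dec} and \ref{thm:compact}.
\end{proof}

\section{Injectives over DG-ringed spaces}\label{sec:spaces}

Fix a DG-ringed space $(X,\cA)$, and recall that $\cO=\HH^0(\cA)$. We first show that for sheaves the covers of Definition \ref{def:cover} may be taken to be open covers.

\begin{prop}\label{prop:local}
Let $\kappa$ be an infinite cardinal. Then $\INJ(\cA)$ is closed under direct sums of at most $\kappa$ objects if and only if, for every $m\in\ZZ$, every chain of length at most $\kappa$ in the $\cO$-module $\HH^m(\cA)$ is locally stationary.
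\end{prop}
\begin{proof}
Assume the closure property. Let $(Y_\alpha)$ be such a chain in $\HH^m(\cA)=\HH^0(\cA[m])$, with union $Y$. Theorem \ref{thm:chain} provides morphisms $f_\alpha:M_\alpha\to\cA[m]$ satisfying (a) and (b). The image of $f_\alpha[-m]$ on cohomology is a graded left ideal $\mathfrak{a}_\alpha$ of the sheaf of graded rings $\HH^*(\cA)$. By (a), the sheaves $\mathfrak{a}_\alpha^0$ have union $\cO$. So every point has a neighborhood $V$ on which some $\mathfrak{a}_\alpha$ contains $1$. On $V$ we then have $\im\HH^0(f_\alpha)=\mathfrak{a}_\alpha^m=\HH^m(\cA)$, and (b) gives $Y|_V=Y_\alpha|_V$.

Conversely, assume that these chains are locally stationary. The objects $\cA_U[m]$, for $U$ open and $m\in\ZZ$, form a generating class, because a section of a cohomology sheaf is locally represented by a cocycle. Let $(Y_\alpha)$ be a chain of length at most $\kappa$ in
\[
\HH^0(\cA_U[m])=\HH^m(\cA)_U\subseteq\HH^m(\cA),
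\]
with union $Y$. Let $U_\alpha$ be the largest open subset of $U$ on which $Y_\alpha=Y$. These sets increase with $\alpha$, and they cover $U$ by assumption. The inclusions $\cA_{U_\alpha}[m]\to\cA_U[m]$ therefore satisfy (a) and (b), and Theorem \ref{thm:chain} applies.
\end{proof}

To obtain indecomposable summands we apply a familiar maximality argument from module theory to a germ.

\begin{lem}\label{lem:indec}
If direct sums of injective $\cO$-modules are injective, then every non-zero injective $\cO$-module $J$ has an indecomposable direct summand.
\end{lem}
\begin{proof}
Let $(J_\alpha)$ be a well-ordered ascending family of injective submodules of $J$. By transfinite induction, $\sum_{\beta<\alpha}J_\beta=\bigoplus_{\beta<\alpha}C_\beta$ with $C_\beta$ injective. Indeed, if this holds for $\alpha$, then the sum is injective, and we let $C_\alpha$ be a complement of it in $J_\alpha$. So the union of any totally ordered family of injective submodules is injective.

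Choose $x\in X$ and $0\ne s\in J_x$. By Zorn's lemma there is an injective submodule $J'\subseteq J$ that is maximal subject to $s\notin J'_x$. Write $J=J'\oplus J''$, so that $J''\ne0$. If $J''=K\oplus L$ with $K$ and $L$ non-zero, then maximality gives
\[
s\in(J'\oplus K)_x\cap(J'\oplus L)_x=J'_x,
\]
which is false. So $J''$ is indecomposable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The equivalence of (1) and (2) is Proposition \ref{prop:local}. The others follow from Theorem \ref{thm:dec} and Lemma \ref{lem:indec}.
\end{proof}

The summands are easy to list. For locally noetherian schemes, compare \cite[Section II.7]{RD}.

\begin{prop}
If $X$ is sober, the isomorphism classes of indecomposable objects of $\INJ(\cA)$ are in bijection with the pairs $(x,J)$, where $x\in X$ and $J$ is an isomorphism class of indecomposable injective $\cO_x$-modules. The object attached to $(x,J)$ has $\HH^0$ equal to $i_{x*}J$.
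\end{prop}
\begin{proof}
The functor $i_{x*}$ is exact, fully faithful, and right adjoint to an exact functor. So it preserves and reflects injectivity and indecomposability. The point $x$ is the generic point of the support of $i_{x*}J$. By Proposition \ref{prop:char}, it remains to show that an indecomposable injective $\cO$-module $E$ is a skyscraper.

Any two non-zero submodules of $E$ have non-zero intersection. Let $Z$ be the closure of $\{y\mid E_y\ne0\}$. For open $V$ we have $E_V\ne0$ if and only if $V$ meets $Z$. Since $E_V\cap E_W=E_{V\cap W}$, the set $Z$ is irreducible. Let $x$ be its generic point. A non-zero section $s\in\Gamma(W,E)$ generates a submodule that meets every non-zero $E_V$. So the support of $s$ is dense in $Z$. It is also closed in $W$, and $x\in W$, so $s_x\ne0$. Thus $E\to i_{x*}E_x$ is a monomorphism. It splits, and a direct summand of a skyscraper at $x$ is a skyscraper at $x$.
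\end{proof}

For derived schemes, Theorem \ref{thmB} takes the expected form.

\begin{cor}
Assume that $(X,\cO)$ is a scheme and that each $\HH^n(\cA)$ is quasi-coherent. Then the conditions of Theorem \ref{thmB} hold if and only if $(X,\cO)$ is locally noetherian and each $\HH^n(\cA)$ is coherent.
\end{cor}
\begin{proof}
Assume the conditions hold, and let $V$ be an affine open set. An ascending sequence of submodules of $\Gamma(V,\HH^n(\cA))$ gives a chain in $\HH^n(\cA)_V$. The chain is locally stationary and $V$ is quasi-compact, so the sequence stops. Hence $\Gamma(V,\HH^n(\cA))$ is a noetherian $\Gamma(V,\cO)$-module for every $n$.

Conversely, on a locally noetherian scheme the category $\Mod(\cO)$ is locally noetherian \cite[II.7.8]{RD}. So $\cO$ is a directed union of noetherian submodules, and $\cO_V$ is noetherian for all sufficiently small neighborhoods $V$ of a given point. For small $V$, the sheaf $\HH^n(\cA)_V$ is a quotient of a finite sum of copies of $\cO_V$. It is therefore noetherian, and condition (1) of Theorem \ref{thmB} follows.
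\end{proof}

\section{Noetherian objects}\label{sec:noeth}

In this section we compare our chain condition with local noetherianity.

\begin{proof}[Proof of Theorem \ref{thmD}(1)]
In a locally noetherian category, the noetherian generators satisfy condition $(*)$ of Corollary \ref{cor:abelian}, so direct sums of injectives are injective. The condition on subobjects is clear.

Conversely, assume both conditions. Every object satisfies $(*)$ for all $\kappa$, and a finitely generated object that satisfies $(*)$ is noetherian. Let $N$ be an object, and let $N'$ be the sum of its noetherian subobjects. Suppose that $N'\ne N$. Then $N/N'$ has a non-zero noetherian subobject $Q$.

Let $\lambda$ be the least cardinal for which there are a subobject $W\subseteq N$ with image $Q$ in $N/N'$, and noetherian subobjects $P_\alpha\subseteq N$ for $\alpha<\lambda$, such that $W\cap N'\subseteq\sum_{\alpha<\lambda}P_\alpha$. If $\lambda$ is finite, then $W$ is an extension of two noetherian objects. So $W\subseteq N'$, which contradicts $Q\ne0$.

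If $\lambda$ is infinite, the subobjects $Y_\alpha=W\cap\sum_{\beta<\alpha}P_\beta$ form a chain with union $W\cap N'$. By $(*)$ there is a chain $(W_\alpha)$ with union $W$ such that $W_\alpha\cap N'\subseteq Y_\alpha$. Since $Q$ is noetherian, some $W_\alpha$ maps onto $Q$. As $|\alpha|<\lambda$, this contradicts the minimality of $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}(2)]
Let $X$ be the tree of finite sequences of natural numbers. Write $x\le y$ if $x$ is an initial segment of $y$, and put $T_x=\{y\mid x\le y\}$. The children of $x$ are the sequences obtained by appending one term to $x$. Call $U\subseteq X$ open if it is closed under initial segments and, for each $x\in U$, we have $T_y\subseteq U$ for all but finitely many children $y$ of $x$. This defines a topology, in which every $T_y$ is closed.

Let $\cA$ be the constant sheaf $k$ in degree $0$. Its submodules are the sheaves $k_U$ with $U$ open. We verify condition (1) of Theorem \ref{thmB}. Let $(U_\alpha)$ be a chain of open sets with union $U$, and let $x\in X$. The set $P=\{w\in U\mid w\le x\}$ is finite, so $P\subseteq U_\alpha$ for some $\alpha$. Let $V$ be the complement of the union of those $T_y$ for which
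\[
y\text{ is a child of an element of }P,\qquad y\not\le x,\qquad T_y\not\subseteq U_\alpha.
\]
There are finitely many such $y$, so $V$ is an open neighborhood of $x$.

Let $z\in V\cap U$, and let $w$ be the longest common initial segment of $z$ and $x$. Then $w\in P$. If $z=w$, then $z\in U_\alpha$. Otherwise $z\in T_y$ for a child $y$ of $w$ with $y\not\le x$, and $z\in V$ forces $T_y\subseteq U_\alpha$. Hence $V\cap U=V\cap U_\alpha$. By Theorem \ref{thmB}, every injective sheaf is a direct sum of indecomposables.

A simple sheaf would have the form $k_U/k_{U'}$, where $U'\subsetneq U$ and no open set lies strictly between them. Choose $x\in U\setminus U'$ and a child $y$ of $x$ with $T_y\subseteq U$. Since $U'$ is closed under initial segments, it does not meet $T_y$. Then $U'\subsetneq U\setminus T_y\subsetneq U$, a contradiction. So there is no simple sheaf. Finally, a non-zero finitely generated object has a maximal proper subobject by Zorn's lemma, and hence a simple quotient.
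\end{proof}

\begin{rem}
The implication (3)$\Rightarrow$(1) of Theorem \ref{thm:compact} does not use compact generation. It shows that the derived category of sheaves of $k$-vector spaces on this space has no non-zero compact object. So this case of Theorem \ref{thmB} lies outside the compactly generated theory.
\end{rem}

\section{Countable direct sums}

Recall that a measurable cardinal exists if and only if some set carries a non-principal ultrafilter that is closed under countable intersections \cite[Chapter 10]{Je}. The next proof uses an ultrafilter argument of the kind introduced by {\L}o\'s for slender groups.

\begin{prop}\label{prop:meas}
Let $(X,\cA)$ be a DG-ringed space. If $\INJ(\cA)$ is closed under countable direct sums but not under all direct sums, then there is a measurable cardinal.
\end{prop}
\begin{proof}
Let $\kappa$ be the least cardinal such that $\INJ(\cA)$ is not closed under direct sums of $\kappa$ objects. By Proposition \ref{prop:local}, some $\HH^m(\cA)$ contains a chain $(Y_\alpha)_{\alpha<\lambda}$, with $\lambda\le\kappa$, that is not eventually constant on any neighborhood of some point $x$. Let $Y$ be its union. By the minimality of $\kappa$, Lemma \ref{lem:cut} gives $\varphi:Y\to\bigoplus_{\alpha<\lambda}J_\alpha$ with $\varphi^{-1}(J_{<\alpha})\subseteq Y_\alpha$.

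For $S\subseteq\lambda$, let $\varphi_S:Y\to\bigoplus_{\alpha\in S}J_\alpha$ be the component of $\varphi$. Call $S$ negligible if $\varphi_S$ vanishes on a neighborhood of $x$. The negligible sets form an ideal. No cofinite set is negligible, for otherwise $\varphi$ would land in some $J_{<\alpha}$ near $x$, and we would have $Y=Y_\alpha$ near $x$. So there is an ultrafilter $\cU$ on $\lambda$ that contains no finite set and no negligible set.

Let $S_0\supseteq S_1\supseteq\cdots$ be subsets of $\lambda$ with empty intersection. The kernels of the $\varphi_{S_j}$ form a countable chain with union $Y$. This chain is locally stationary by Proposition \ref{prop:local}. So some $S_j$ is negligible, and does not belong to $\cU$. It follows that $\cU$ is closed under countable intersections.
\end{proof}

Both counterexamples that we need come from one construction.

\begin{lem}\label{lem:frame}
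Let $\lambda$ be an infinite cardinal, and let $B$ be a complete Boolean algebra with $0\ne1$. Let $\pi:\mathcal{P}(\lambda)\to B$ be a Boolean homomorphism that preserves countable joins and vanishes on bounded subsets of $\lambda$. Put
\[
L=\{(S,b)\in\mathcal{P}(\lambda)\times B\mid b\le\pi(S)\}.
\]
Then $L$ is a frame. In the category of sheaves of vector spaces over a field $k$ on $L$, countable direct sums of injectives are injective, but some direct sum of $\lambda$ injectives is not.
\end{lem}
\begin{proof}
The set $L$ is closed under arbitrary joins and finite meets in $\mathcal{P}(\lambda)\times B$, so it is a frame. The subobjects of the constant sheaf $k$ form a lattice isomorphic to $L$, and they generate the category. We apply Corollary \ref{cor:abelian}.

Let $u_n=(S_n,b_n)$ be an ascending sequence in $L$ with join $u=(S,b)$. Put
\[
T_n=S_n\cup(\lambda\setminus S),\qquad v_n=\bigl(T_n,\ \pi(T_n)\wedge(b_n\vee\neg b)\bigr).
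\]
The $v_n$ form an ascending sequence in $L$, and $u\wedge v_n\le u_n$. The ascending sequences $\pi(T_n)$ and $b_n\vee\neg b$ both have join $1$, so $\bigvee v_n=(\lambda,1)$. Thus the constant sheaf satisfies $(*)$ for countable chains. By intersecting, so do its subobjects.

Now consider $u_\alpha=(\{\beta\mid\beta<\alpha\},0)$ for $\alpha<\lambda$, a chain with join $u=(\lambda,0)$. If $v=(T,c)\in L$ satisfies $u\wedge v\le u_\alpha$, then $T$ is bounded, so $c=0$. Such elements cannot have join $(\lambda,1)$. Hence $(*)$ fails for this chain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmE}]
(1): One direction is Proposition \ref{prop:meas}. For the other, let $\lambda$ be measurable, with a non-principal $\lambda$-complete ultrafilter $\cU$. Apply Lemma \ref{lem:frame} with $B=\{0,1\}$ and with $\pi$ the characteristic function of $\cU$. Then $L$ is the frame of open sets of the space $X=\lambda\cup\{\infty\}$, in which the points of $\lambda$ are isolated and the neighborhoods of $\infty$ are the sets $S\cup\{\infty\}$ with $S\in\cU$. The constant sheaf $\cA=k$ on $X$ is the required counterexample.

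(2): Take $\lambda=\aleph_1$, and let $B$ be the completion of the quotient of $\mathcal{P}(\lambda)$ by the ideal of countable sets. The quotient map preserves countable joins, and the embedding into the completion preserves all joins that exist. So Lemma \ref{lem:frame} applies to their composite.
\end{proof}

\end{document}
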